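\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Sg}{\mathcal S}
\newcommand{\EE}{\mathfrak E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gt}{\mathbin{\hat{\otimes}}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Thom Isomorphism in Infinite Rank]{A Short Proof of the Thom Isomorphism for Infinite Rank Euclidean Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

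\begin{abstract}
Trout's equivariant Thom isomorphism for infinite rank Euclidean bundles is given a short proof, which does not assume the Bott periodicity theorem of Higson-Kasparov-Trout. The key observation concerns the $C^*$-algebra generated by Clifford multiplication and the Bott-Dirac operator on Fock space. It has a canonical filtration in which every subquotient after the first is a cone. This yields a proof of Bott periodicity that is exactly equivariant for the whole orthogonal group of a Hilbert space, and the Thom isomorphism follows by forming associated bundles. Neither slices for the group action nor an invariant connection are required.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the finite rank situation. If a compact group $G$ acts on an even rank spin$^c$ vector bundle $E\to M$, preserving the spin$^c$-structure, then the Thom class identifies $K_G^*(M)$ with $K_G^*(E)$. Atiyah \cite{Ati68} showed that it is enough to prove Bott periodicity for one fiber, provided that the proof respects the structure group. The spin$^c$ hypothesis can be traded for Clifford coefficients. Let $\Sg=C_0(\R)$, graded by parity of functions, and for a Riemannian manifold $M$ put
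$$\A(M)=\Sg\gt C_0(M,\Cliff(TM)).$$
The Thom map of a finite rank Euclidean bundle then becomes a $*$-homomorphism $\A(M)\to\A(E)$.

In this form the construction survives in infinite dimensions. For a real Hilbert space $H$, Higson, Kasparov and Trout \cite{HKT98} formed the direct limit $\A(H)$ of the algebras $\A(V)$ of its finite dimensional subspaces. They proved that the Bott map $\beta:\Sg\to\A(H)$ is an isomorphism on equivariant $K$-theory. Here and below
$$K^G_*(A)=K_*(A\rtimes G),$$
where the crossed product is the full one and the grading is forgotten.

Now let $\EE\to M$ be a Euclidean $G$-bundle with fiber $H$. Thus $\EE$ is smooth and locally trivial, and $G$ acts by smooth bundle maps that are orthogonal on fibers and cover isometries of $M$. The actions on $\EE$ and $TM$ are jointly continuous, and $M$ is finite dimensional and second countable. Trout \cite{Tro03} defined $\A(\EE)$ as the direct limit of the algebras $\A(E)$ of the finite rank subbundles $E\subset\EE$; we recall the details in Appendix A. The zero subbundle gives the Thom map $\Psi:\A(M)\to\A(\EE)$. We will prove the following.

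\begin{thm}\label{thm:main}
Let $G$ be a second countable locally compact group, $M$ a Riemannian $G$-manifold, and $\EE\to M$ a Euclidean $G$-bundle whose fiber is a separable real Hilbert space. Then
$$\Psi_*:K^G_*(\A(M))\to K^G_*(\A(\EE))$$
is an isomorphism.
\end{thm}

This contains Theorem 1.1 of \cite{Tro03}, where it is also assumed that $\EE$ has an invariant connection and that the action on $M$ is isoreductive (has equivariantly contractible slices). The proof there reduces to \cite{HKT98} by slices, induced algebras, Mayer-Vietoris sequences and transfinite induction.

The proof in \cite{HKT98} in turn compares $\A(H)$ with an auxiliary algebra built from the Bott-Dirac operator. In infinite dimensions this operator does not have compact resolvent. It is therefore modified by weights tending to infinity, and the modified operator is only asymptotically equivariant. See \cite[Section 5]{HKT98} and Wulff's reworking \cite[Section 9]{Wul22}. Perturbed operators of this kind are also used in the Higson-Kasparov theorem \cite{HK01,Nis16}, and Tu \cite{Tu99} extended that method to fields of Euclidean spaces with a groupoid action.

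We leave the Bott-Dirac operator unmodified. Its square has integer spectrum, and this gives the auxiliary algebra $\T\subset C_0(\R,\mathcal B(F))$, where $F$ is Fock space, a filtration with subquotients
$$C_0\bigl(\{x\in\R: n-1\le x^2<n\},\,\K(F)\bigr),\qquad n=1,2,\dots.$$
The first is equivalent to $\Sg$ and the others are cones. No choices are made, so the argument respects the whole group $O(H)$ and applies in all fibers of $\EE$ at once. From $K$-theory we need only homotopy invariance, the six-term sequence, continuity and stability.

The filtration is, as far as we know, new. So is the use of Lemma \ref{lem:map} to construct the other maps, which reduces the remaining analysis to two commutator estimates. The rest of the plan comes from earlier work. The algebra $\T$ is a concrete form of the auxiliary algebra of \cite{HKT98}, and the strategy of quantizing and then applying Atiyah's rotation \cite{Ati68} is taken from that paper. The description of $\A(H)$ by functions is due to Gong, Wu and Yu \cite{GWY21}. The comultiplication on $\Sg$ is used as in \cite{HK01,HG04}, and the passage from a deformation to a map on $K$-theory is that of Connes and Higson \cite{CH90}.

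Section 2 defines $\A(H)$ and proves its mapping property. Section 3 studies $\T$. Bott periodicity is proved in Section 4 and Theorem \ref{thm:main} in Section 5. Appendix A checks that our description of $\A(\EE)$ agrees with the direct limit of \cite{Tro03}.

\section{Clifford $C^*$-algebras and a Mapping Property}

Fix a separable real Hilbert space $H$, and give $O=O(H)$ the strong operator topology. An \emph{$O$-algebra} is a separable $\Z_2$-graded $C^*$-algebra with a point-norm continuous action of $O$ by graded automorphisms. Morphisms and homotopies of $O$-algebras are graded and equivariant, and $\gt$ is the maximal graded tensor product. We write $[a,b]=ab-ba$ and $\{a,b\}=ab+ba$ regardless of degrees. The algebra $\Sg$ has the trivial action and is generated by
$$u(x)=e^{-x^2},\qquad v(x)=xe^{-x^2}.$$

Let $\Cliff(H)$ be the universal unital $C^*$-algebra generated by odd self-adjoint elements $\xi\in H$, depending linearly on $\xi$, with $\xi^2=\|\xi\|^2$. Let $e_0$ be the unit vector $(1,0)\in\R\oplus H$, and define
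$$C:\R\times H\to\Cliff(\R\oplus H),\qquad C(x,w)=xe_0+w.$$

\begin{dfn}
Let $\A(H)$ be the $C^*$-algebra of bounded functions from $\R\times H$ to $\Cliff(\R\oplus H)$ generated by the products $f(C)a$, where $f\in\Sg$ and $a\in\Cliff(H)$. The {\bf Bott map} is
$$\beta:\Sg\to\A(H),\qquad\beta(f)=f(C).$$
\end{dfn}

Note that $\A(0)=\Sg$. Elements of $\Cliff(H)$ are multipliers of $\A(H)$, because every $f\in\Sg$ is a product of two elements of $\Sg$. The natural action of $O$ fixes $f(C)$ and is continuous on $\Cliff(H)$. Hence $\A(H)$ is an $O$-algebra and $\beta$ is a morphism. For $\xi\in H$, the functions
\begin{equation}\label{eq:central}
u(C)=e^{-x^2-\|w\|^2}\quad\text{and}\quad\{v(C),\xi\}=2\langle w,\xi\rangle\,u(C)
\end{equation}
are scalar valued, and so are even and central. This is all that is needed to define a map out of $\A(H)$.

\begin{lem}\label{lem:map}
Let $L$ be a unital $C^*$-algebra. Let $\phi:\Sg\to L$ and $c:\Cliff(H)\to L$ be $*$-homomorphisms, with $c$ unital, such that
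\begin{equation}\label{eq:rel}
[\phi(u),c(\xi)]=0,\qquad\bigl[\{\phi(v),c(\xi)\},c(\eta)\bigr]=0\qquad(\xi,\eta\in H).
\end{equation}
Then there is a unique $*$-homomorphism $\A(H)\to L$ sending $f(C)a$ to $\phi(f)c(a)$.
\end{lem}

\begin{proof}
Let $b$ be a $*$-polynomial, without constant term, in the generators $f(C)a$. Let $b'$ be the same polynomial in the elements $\phi(f)c(a)$. We must show that $\|b'\|\le\|b\|$. We may assume that $L$ is generated by the ranges of $\phi$ and $c$. Passing to an irreducible representation, we may further assume that its center is $\C$.

By \eqref{eq:rel}, $\phi(u)$ is a scalar. If it is zero, then $\phi=0$ and $b'=0$. Otherwise $\phi(u)=e^{-r^2}$ for some $r\ge0$, so $\phi$ is supported on $\{r,-r\}$. Thus $\phi(f)=f(Z)$, where $Z=e^{r^2}\phi(v)$ is self-adjoint and $Z^2=r^2$.

The element $\{Z,c(\xi)\}$ commutes with $Z$ because $Z^2$ is scalar, and with $c(H)$ by \eqref{eq:rel}. It is therefore a real scalar, bounded and linear in $\xi$, and so equals $2\langle w,\xi\rangle$ for some $w\in H$. Then $Y=Z-c(w)$ is self-adjoint, anticommutes with $c(H)$, and satisfies
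$$Y^2=r^2-\|w\|^2=x^2\quad\text{for some }x\ge0.$$
If $x>0$, then $e_0\mapsto Y/x$ extends $c$ to $\Cliff(\R\oplus H)$, and the extension sends $C(x,w)$ to $Z$. If $x=0$, then $Y=0$ and $c$ itself sends $C(0,w)=w$ to $Z$. In both cases $b'$ is the image of the value $b(x,w)$ under a $*$-homomorphism.
\end{proof}

\section{The $C^*$-algebra of the Bott-Dirac Operator}

We first list the properties of $K$-theory that will be used.

\begin{dfn}\label{def:theory}
A {\bf theory} is a functor $k$ from $O$-algebras to $\Z_2$-graded abelian groups such that:
\begin{enumerate}
\item[(i)] $k$ is homotopy invariant;
\item[(ii)] short exact sequences give six-term exact sequences;
\item[(iii)] $k(A)=\varinjlim k(I_n)$ if $I_1\subset I_2\subset\cdots$ are invariant graded ideals with dense union in $A$;
\item[(iv)] $k(PAP)\to k(A)$ is an isomorphism if $P$ is an even invariant projection in the multiplier algebra of $A$ and $APA$ spans a dense subspace of $A$.
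\end{enumerate}
A morphism is an {\bf equivalence} if it induces an isomorphism in every theory.
\end{dfn}

We use the following standard facts; see \cite{Bla98,GHT00}, and \cite{Bro77} for corners. Ordinary $K$-theory of separable $C^*$-algebras satisfies (i)--(iv). Maximal tensor products and full crossed products preserve homotopies, short exact sequences, dense increasing unions of invariant ideals, and invariant full corners. (For corners, induce representations from $PAP$ to $A$ through the bimodule $AP$.) In particular, if $k$ is a theory and $B$ is an $O$-algebra, then $k(\,\cdot\,\gt B)$ is a theory. So equivalences remain equivalences after tensoring with $B$.

Let $F=F(H)$ be the Hilbert space tensor product of the symmetric and antisymmetric Fock spaces of $H\otimes\C$. Write $F=\bigoplus_{j\ge0}F_j$ according to total degree. Let $P_j$ be the projection onto $F_j$, let $N=\sum jP_j$, and let $\Omega$ be the vacuum vector spanning $F_0$. Let $\eps=\pm1$ be the parity of the antisymmetric degree.

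For $\xi\in H$ we have creation and annihilation operators $b^*(\xi),b(\xi)$ on the symmetric factor and $\psi^*(\xi),\psi(\xi)$ on the antisymmetric factor. They satisfy
$$[b(\xi),b^*(\eta)]=\langle\xi,\eta\rangle=\{\psi(\xi),\psi^*(\eta)\}.$$
Identities between unbounded operators are understood on the algebraic sum of the $F_j$. Put
$$c(\xi)=\psi(\xi)+\psi^*(\xi),\qquad q(\xi)=b(\xi)+b^*(\xi).$$
Then $c$ extends to a representation of $\Cliff(H)$, each $q(\xi)$ commutes with each $c(\eta)$, and $\|q(\xi)(N+1)^{-1/2}\|\le2\|\xi\|$.

For a finite dimensional subspace $V\subset H$ with orthonormal basis $\{\xi_i\}$, the {\bf Bott-Dirac operator} is given on $F(V)\subset F$ by
$$D=\sum_i\bigl(b(\xi_i)\psi^*(\xi_i)+b^*(\xi_i)\psi(\xi_i)\bigr).$$
This is independent of the basis and compatible with enlarging $V$. It preserves total degree and anticommutes with $\eps$, and the commutation relations give $D^2=N$. Hence $D$ extends to a bounded self-adjoint operator on each $F_j$, and so to an $O$-invariant self-adjoint operator on $F$. For $x\in\R$ let $Q(x)=x\eps+D$. The commutation relations also give
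\begin{equation}\label{eq:Q}
Q(x)^2=x^2+N,\qquad\{Q(x),\psi^*(\xi)\}=b^*(\xi),\qquad\{Q(x),c(\xi)\}=q(\xi).
\end{equation}
Note that $Q(x)\Omega=x\Omega$.

For $f\in\Sg$, the function $f(Q):x\mapsto f(Q(x))$ lies in $C_0(\R,\mathcal B(F))$, as one sees by taking $f=(x\pm i)^{-1}$. We grade this algebra by the automorphism that takes $T$ to $x\mapsto\eps T(-x)\eps$. Then $Q$ and $c(\xi)$ are odd.

\begin{dfn}
Let $\T\subset C_0(\R,\mathcal B(F))$ be the $C^*$-algebra generated by the products $f(Q)c(a)$, where $f\in\Sg$ and $a\in\Cliff(H)$. Define $\gamma:\Sg\to\T$ by $\gamma(f)=f(Q)$.
\end{dfn}

As before, $\T$ is an $O$-algebra, each $c(a)$ is a multiplier of it, and $\gamma$ is a morphism. Elements of $\T$ need not take values in $\K=\K(F)$. The next lemma shows that the failure of compactness at $x$ is controlled by values further out.

\begin{lem}\label{lem:ess}
For $T\in\T$ and $x\in\R$,
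$$\dist(T(x),\K)\le\sup\{\|T(y)\|:y^2\ge x^2+1\}.$$
\end{lem}

\begin{proof}
By continuity we may assume that $T$ is a $*$-polynomial in generators $f(Q)c(a)$ with all $a\in\Cliff(V)$, for one finite dimensional $V\subset H$. Let $T_V$ be the same polynomial formed on $F(V)$. Its values are compact, since the eigenspaces of $N$ in $F(V)$ are finite dimensional.

On $F=F(V)\otimes F(V^\perp)$ we have
$$c(a)=c_V(a)\otimes1,\qquad Q(x)=D_V\otimes1+\eps_V\otimes Q_{V^\perp}(x).$$
By \eqref{eq:Q}, the operator $Q_{V^\perp}(x)$ has an orthonormal basis of eigenvectors. One is the vacuum, with eigenvalue $x$, and the others have eigenvalues $y_i$ with $y_i^2\ge x^2+1$. If $\omega$ is an eigenvector with eigenvalue $y$, then $Q(x)$ acts on $F(V)\otimes\omega$ as $D_V+y\eps_V=Q_V(y)$. Therefore
$$T(x)\cong T_V(x)\oplus\bigoplus_iT_V(y_i).$$
The first summand is compact. The same decomposition at the point $y_i$ shows that $\|T_V(y_i)\|\le\|T(y_i)\|$.
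\end{proof}

\begin{lem}\label{lem:cyclic}
For every $x\in\R$, the subspace $\{T(x)\Omega:T\in\T\}$ is dense in $F$.
\end{lem}

\begin{proof}
Its closure contains $\Omega$ and is invariant under all $c(\xi)$ and $f(Q(x))$. The latter operators include $P_j$ and $Q(x)P_j$. So the closure is invariant under
$$\psi^*(\xi)P_j=P_{j+1}c(\xi)P_j\quad\text{and}\quad b^*(\xi)P_j=\{Q(x),\psi^*(\xi)\}P_j.$$
The creation operators generate $F$ from $\Omega$.
\end{proof}

We come to the central step of the paper.

\begin{prop}\label{prop:gamma}
The morphism $\gamma:\Sg\to\T$ is an equivalence.
\end{prop}

\begin{proof}
Consider the invariant graded ideals
$$I_n=\{T\in\T:T(x)=0\text{ whenever }x^2\ge n\},\qquad n\ge0.$$
We have $I_0=0$. If $f(x)=0$ for $x^2\ge n$, then $f(Q)\in I_n$ by \eqref{eq:Q}, so the union of the $I_n$ is dense. For $n\ge1$ let $J_n=\{x:n-1\le x^2<n\}$. We claim that restriction to $J_n$ gives an isomorphism
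\begin{equation}\label{eq:quot}
I_n/I_{n-1}\cong C_0(J_n,\K).
\end{equation}

The kernel of the restriction is $I_{n-1}$ by definition, and its range is contained in $C_0(J_n,\K)$ by Lemma \ref{lem:ess}. To prove surjectivity, take $f\in C_0(J_n)$ and extend it to an element of $\Sg$ vanishing for $x^2\ge n$. If $x\in J_n$, then $Q(x)^2\ge n$ on the orthogonal complement of $\Omega$, so
\begin{equation}\label{eq:vac}
f(Q(x))=f(x)P_0.
\end{equation}
Thus the range contains $x\mapsto f(x)T(x)P_0T'(x)^*$ for all $T,T'\in\T$. These functions span a $C_0(J_n)$-module whose values at each point are dense in $\K$, by Lemma \ref{lem:cyclic}. A partition of unity now proves \eqref{eq:quot}.

For $n\ge2$ the set $J_n$ is a symmetric pair of half-open intervals. Hence $C_0(J_n,\K)$ is a cone. It is contracted by sliding symmetrically toward the open ends, which respects the grading and the action. By (i)--(iii), the inclusion $I_1\to\T$ is an equivalence. Likewise, the inclusion $C_0(-1,1)\to\Sg$ is an equivalence, since its quotient $C_0(\{|x|\ge1\})$ is a cone.

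Finally, $J_1=(-1,1)$. By \eqref{eq:vac}, $\gamma$ maps $C_0(-1,1)$ isomorphically onto the full corner $P_0I_1P_0$ of $I_1=C_0(J_1,\K)$. This restriction is an equivalence by (iv), and hence so is $\gamma$.
\end{proof}

\section{The Equivariant Bott Periodicity Theorem}

Write $\A=\A(H)$. We first deform $\A$ into $\T$ by replacing $C$ with $sQ$, where $0<s\le1$.

\begin{prop}\label{prop:deform}
There are an $O$-algebra $\W$ and morphisms
$$\tilde\beta:\Sg\to\W,\qquad\pi_0:\W\to\A,\qquad\pi_1:\W\to\T$$
such that $\pi_0\tilde\beta=\beta$, $\pi_1\tilde\beta=\gamma$, and $\pi_0$ is an equivalence.
\end{prop}

\begin{proof}
Let $R=u(sQ)=e^{-s^2(x^2+N)}$, so that $v(sQ)=sQR$. The operators $R$, $sQR$ and $sq(\xi)R$ are bounded uniformly in $s$ and $x$. Since $\psi^*(\xi)$ and $\psi(\xi)$ shift $N$ by $1$ and $-1$,
$$[R,c(\xi)]=R\cdot\bigl((1-e^{s^2})\psi^*(\xi)+(1-e^{-s^2})\psi(\xi)\bigr).$$
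The second factor has norm $O(s^2)$. Thus $[R,c(\xi)]=O(s^2)$, and by \eqref{eq:Q},
\begin{align*}
\{sQR,c(\xi)\}&=sq(\xi)R+sQ[R,c(\xi)]=sq(\xi)R+O(s^2),\\
[sq(\xi)R,c(\eta)]&=sq(\xi)[R,c(\eta)]=O(s^2),
\end{align*}
all uniformly in $x$.

Let $L$ be the algebra of bounded continuous functions $(0,1]\to C_b(\R,\mathcal B(F))$, modulo those tending to zero as $s\to0$. The estimates show that $c$ and $\phi(f)=[s\mapsto f(sQ)]$ satisfy \eqref{eq:rel} in $L$. By Lemma \ref{lem:map}, there is a $*$-homomorphism $\alpha:\A\to L$ with $\alpha(f(C)a)=[s\mapsto f(sQ)c(a)]$.

Let $\W\subset\A\oplus C_b((0,1],\T)$ be generated by $0\oplus C_0((0,1],\T)$ and the pairs
$$\bigl(f(C)a,\ s\mapsto f(sQ)c(a)\bigr).$$
The action of $O$ is continuous on these generators, so $\W$ is an $O$-algebra. Let $\pi_0(b,h)=b$ and $\pi_1(b,h)=h(1)$, and let $\tilde\beta(f)$ be the displayed pair with $a=1$.

Every $(b,h)\in\W$ satisfies $\alpha(b)=[h]$, because the generators do. So the kernel of the surjection $\pi_0$ is the cone $C_0((0,1],\T)$, and $\pi_0$ is an equivalence.
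\end{proof}

For the rotation we need the comultiplication $\Delta:\Sg\to\Sg\gt\Sg$. When $\Sg\gt\Sg$ is viewed as an algebra of $\Cliff(\R^2)$-valued functions on $\R^2$, it is given by $\Delta(f)(x,y)=f(xe_1+ye_2)$. Thus
$$\Delta(u)=u\gt u,\qquad\Delta(v)=v\gt u+u\gt v.$$
If $\ev:\Sg\to\C$ is evaluation at $0$, then $(\ev\gt1)\Delta=\id$.

\begin{lem}\label{lem:rot}
There are morphisms $\delta:\A\to\Sg\gt\A$ and $\delta':\A\to\A\gt\Sg$ such that $(\ev\gt1)\delta=\id$, and such that $(\beta\gt1)\delta$ and $(1\gt\beta)\delta'$ are homotopic as morphisms $\A\to\A\gt\A$.
\end{lem}

\begin{proof}
For $0\le\theta\le\pi/2$, we apply Lemma \ref{lem:map} in the multiplier algebra of $\A\gt\A$ to
$$\phi=(\beta\gt\beta)\Delta,\qquad c_\theta(\xi)=\cos\theta\,(\xi\gt1)+\sin\theta\,(1\gt\xi).$$
The relations \eqref{eq:rel} hold because, by \eqref{eq:central}, both $\phi(u)=u(C)\gt u(C)$ and
$$\{\phi(v),c_\theta(\xi)\}=\cos\theta\,\{v(C),\xi\}\gt u(C)+\sin\theta\;u(C)\gt\{v(C),\xi\}$$
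are central. We obtain $*$-homomorphisms $\rho_\theta:\A\to\A\gt\A$. On generators they are graded, equivariant and continuous in $\theta$, so they form a homotopy.

The same computation applied to $(1\gt\beta)\Delta$ and $\xi\mapsto1\gt\xi$ defines $\delta$. Applied to $(\beta\gt1)\Delta$ and $\xi\mapsto\xi\gt1$, it defines $\delta'$. On generators we have $\rho_{\pi/2}=(\beta\gt1)\delta$, $\rho_0=(1\gt\beta)\delta'$ and $(\ev\gt1)\delta=\id$.
\end{proof}

\begin{thm}\label{thm:bott}
The Bott map $\beta:\Sg\to\A(H)$ induces an isomorphism in every theory $k$.
\end{thm}

\begin{proof}
For each $O$-algebra $B$, Propositions \ref{prop:gamma} and \ref{prop:deform} allow us to define
$$\alpha_B=(\gamma\gt1)_*^{-1}\,(\pi_1\gt1)_*\,(\pi_0\gt1)_*^{-1}:k(\A\gt B)\to k(\Sg\gt B).$$
This is natural in $B$, and $\alpha_B(\beta\gt1)_*=\id$. Taking $B=\C$ shows that $\beta_*$ is injective. By Lemma \ref{lem:rot} and naturality,
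$$\delta_*=\alpha_\A(\beta\gt1)_*\delta_*=\alpha_\A(1\gt\beta)_*\delta'_*=(1\gt\beta)_*\,\alpha_\Sg\,\delta'_*.$$
Applying $(\ev\gt1)_*$ gives $\id=\beta_*\,(\ev\gt1)_*\,\alpha_\Sg\,\delta'_*$. So $\beta_*$ is also surjective.
\end{proof}

\section{Proof of the Thom Isomorphism Theorem \ref{thm:main}}

Let $H$ be the fiber of $\EE$ and let $d=\dim M$. For an $O$-algebra $A$, the transition functions of $\EE$ and $TM$ define a locally trivial bundle of $C^*$-algebras over $M$ with fiber $A\gt\Cliff(\R^d)$. Let $\Gamma(A)$ be its algebra of continuous sections vanishing at infinity.

In local orthogonal trivializations, $g\in G$ carries the fibers of $\EE$ and $TM$ over $m$ to those over $gm$ by an element of $O\times O(d)$ that depends continuously on $(g,m)$. Hence $G$ acts continuously on $\Gamma(A)$, and $\Gamma$ is a functor from $O$-algebras to separable $G$-$C^*$-algebras.

\begin{lem}\label{lem:theory}
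The functor $k(A)=K_*(\Gamma(A)\rtimes G)$ is a theory.
\end{lem}

\begin{proof}
Over a trivializing open set $U$, the functor $\Gamma$ is $C_0(U,\,\cdot\,\gt\Cliff(\R^d))$. By a partition of unity, $\Gamma$ therefore preserves homotopies, short exact sequences, dense increasing unions of invariant ideals, and invariant full corners. Now use the facts stated after Definition \ref{def:theory}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\Gamma(\Sg)=\A(M)$. By Proposition \ref{prop:limit} below, $\Gamma(\A(H))=\A(\EE)$ as $G$-$C^*$-algebras and $\Gamma(\beta)=\Psi$. Thus $\Psi_*$ is the map induced by $\beta$ in the theory of Lemma \ref{lem:theory}. It is an isomorphism by Theorem \ref{thm:bott}.
\end{proof}

\appendix

\section{Direct Limits over Finite Rank Subbundles}

This appendix compares definitions and uses no $K$-theory.

\subsection{Finite dimensional subspaces}
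Let $V\subset H$ be finite dimensional, and let $w_V$ denote the orthogonal projection of $w\in H$ to $V$.

\begin{lem}\label{lem:finite}
The formula $f\gt h\mapsto f(xe_0)h(w)$ identifies $\Sg\gt C_0(V,\Cliff(V))$ with $\A(V)$. The formula
\begin{equation}\label{eq:conn}
f\gt h\longmapsto f(xe_0+w-w_V)\,h(w_V)
\end{equation}
defines an injective $*$-homomorphism $\A(V)\to\A(H)$ that sends $f(C)a$ to $f(C)a$ for all $f\in\Sg$ and $a\in\Cliff(V)$.
\end{lem}

\begin{proof}
The tensor product consists of the functions $h_0+e_0h_1$, where $h_0$ and $h_1$ in $C_0(\R\times V,\Cliff(V))$ are respectively even and odd in $x$. It contains $\A(V)$. Conversely, by \eqref{eq:central} and the Stone-Weierstrass theorem, $\A(V)$ contains all scalar $C_0$-functions that are even in $x$. It also contains
$$xe_0\,u(C)=v(C)-\sum_i\langle w,\xi_i\rangle u(C)\,\xi_i,$$
where $\{\xi_i\}$ is an orthonormal basis of $V$. Together with the multipliers $\Cliff(V)$, these functions generate the tensor product.

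Since $xe_0+w-w_V$ is orthogonal to $V$, formula \eqref{eq:conn} defines a $\Cliff(V)$-linear $*$-homomorphism into the bounded functions on $\R\times H$. It sends $u(C)=u\gt u(w)$ to $u(C)$, and $v(C)=v\gt u(w)+u\gt v(w)$ to $v(C)$. Restriction to $\R\times V$ shows that it is injective.
\end{proof}

When $H$ is finite dimensional, \eqref{eq:conn} is the connecting map of \cite{HKT98}.

\subsection{Finite rank subbundles}
Let $p:E\to M$ be a smooth finite rank subbundle of $\EE$. In \cite[Sections 2 and 3]{Tro03} a connection is used to identify $TE$ with the Euclidean bundle $p^*E\oplus p^*TM$. Under this identification,
$$\A(E)=\Sg\gt C_0\bigl(E,\Cliff(p^*E\oplus p^*TM)\bigr),$$
which is the algebra of $C_0$-sections of the bundle over $M$ with fibers $\A(E_m)\gt\Cliff(T_mM)$. For $E\subset E'$, the connecting map $\A(E)\to\A(E')$ is given in each fiber by \eqref{eq:conn}, tensored with the identity of $\Cliff(T_mM)$. An element $g\in G$ induces $\A(E)\to\A(gE)$ through its action on the fibers of $\EE$ and $TM$. These formulas do not involve the connection, and we take them as the definitions when no invariant connection is given.

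By a partition of unity, a closed $C_0(M)$-submodule of a section algebra is the whole algebra if it is dense in each fiber. In particular, $\A(E)$ is generated by the elements $f(C)a$ with $a\in C_0(M,\Cliff(E\oplus TM))$. So Lemma \ref{lem:finite}, applied in each fiber, gives injections
$$j_E:\A(E)\to\Gamma(\A(H)),\qquad f(C)a\mapsto f(C)a.$$
They are compatible with the connecting maps and with $G$. For the zero subbundle, $j_0=\Gamma(\beta)$.

\medskip
\noindent{\bf Important Note:} Although the finite rank subbundles are treated as a directed set in \cite{Tro03}, two of them need not lie in a third. Let $\{\xi_n\}_{n\ge0}$ be orthonormal in $H$. Choose a smooth $\sigma:\R\to\xi_0^\perp$ with $\sigma(1/n)$ a nonzero multiple of $\xi_n$ for $n\ge1$. A subbundle of $\R\times H$ containing the line bundles spanned by $\xi_0$ and $\xi_0+\sigma$ contains $\xi_n$ over $1/n$, and so cannot have finite rank near $0$. The limit must therefore be read either over an exhausting directed family or through its universal property. The two readings give the same algebra.

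\begin{prop}\label{prop:limit}
The maps $j_E$ identify $\Gamma(\A(H))$ with $\A(\EE)=\varinjlim\A(E)$ in both of the following senses.
\begin{enumerate}
\item[(a)] It is the direct limit over any directed family of finite rank subbundles whose union is dense in every fiber of $\EE$.
\item[(b)] Given $*$-homomorphisms $\phi_E:\A(E)\to L$ for all finite rank subbundles $E$, compatible with the connecting maps, there is a unique $*$-homomorphism $\phi:\Gamma(\A(H))\to L$ with $\phi j_E=\phi_E$ for all $E$.
\end{enumerate}
The identification is $G$-equivariant and takes $\Gamma(\beta)$ to $\Psi$.
\end{prop}

\begin{proof}
The union of the ranges of the $j_E$ in (a) is a $C_0(M)$-submodule that is dense in each fiber. This proves (a).

Part (b) is trivial if $\dim H<\infty$. Otherwise $O(H)$ is contractible in norm \cite{Kui65}, so $\EE$ is smoothly trivial and has smooth sections $\xi_1,\xi_2,\dots$ forming an orthonormal basis of each fiber. Let $E^n$ be spanned by the first $n$ of them, with $E^0$ the zero subbundle. By (a), the maps $\phi_{E^n}$ determine a unique $\phi$. We must show that $\phi j_E=\phi_E$ for an arbitrary $E$.

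Let $\Psi_E:\A(M)\to\A(E)$ be the connecting map. The algebra $\A(E)$ is generated by the elements $\Psi_E(z)$ and $\sigma\Psi_E(z)$, where $z\in\A(M)$ and $\sigma$ is a smooth compactly supported section of $E$. This can be checked in each fiber: a compactly supported $f$ can be written as $fh^r$ with $h\in\Sg$ even, and $h(C)$ is central. The two maps agree on $\Psi_E(z)$.

Fix $z$ with $\|z\|\le1$. For a bounded section $\tau$ of a finite rank subbundle $E'$, put
$$\lambda_{E'}(\tau)=\phi_{E'}(\tau\Psi_{E'}(z)).$$
This is linear and contractive in $\tau$, and is unchanged when $E'$ is enlarged. Given $\sigma$ and $\kappa>0$, choose $n$ and a section $\sigma'$ of $E^n$ with $\|\sigma-\sigma'\|<\kappa$. Consider the sections
$$\tau=\sigma+\sum_{i=1}^lt_i\xi_i,\qquad t\in\R^l.$$
If $\tau$ meets $E$ or $E^n$, then $t$ lies in the image of that total space under the smooth map $e\mapsto(\langle e-\sigma(p(e)),\xi_i(p(e))\rangle)_i$. For $l$ larger than the dimensions of both total spaces, these images have measure zero. So we can choose $\|t\|<\kappa$ such that $\tau$ meets neither.

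Then $\Lambda=\R\tau$, $E+\Lambda$ and $E^n+\Lambda$ are finite rank subbundles. Computing in the last two gives
$$\|\lambda_E(\sigma)-\lambda_\Lambda(\tau)\|\le\kappa,\qquad\|\lambda_\Lambda(\tau)-\lambda_{E^n}(\sigma')\|\le2\kappa.$$
Also $\lambda_{E^n}(\sigma')=\phi(\sigma'j_0(z))$ is within $\kappa$ of $\phi(\sigma j_0(z))=\phi j_E(\sigma\Psi_E(z))$. Letting $\kappa\to0$ proves (b).

The last assertion holds because the $j_E$ are compatible with $G$ and $j_0=\Gamma(\beta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ati68} M. F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford (2) \textbf{19} (1968), 113--140.

\bibitem{Bla98} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{Bro77} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

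\bibitem{CH90} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I \textbf{311} (1990), 101--106.

\bibitem{GWY21} S. Gong, J. Wu and G. Yu, \emph{The Novikov conjecture, the group of volume preserving diffeomorphisms and Hilbert-Hadamard spaces}, Geom. Funct. Anal. \textbf{31} (2021), 206--267.

\bibitem{GHT00} E. Guentner, N. Higson and J. Trout, \emph{Equivariant $E$-theory for $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{148} (2000), no. 703.

\bibitem{HG04} N. Higson and E. Guentner, \emph{Group $C^*$-algebras and $K$-theory}, Noncommutative geometry, Lecture Notes in Math. 1831, Springer, 2004, 137--251.

\bibitem{HK01} N. Higson and G. Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001), 23--74.

\bibitem{HKT98} N. Higson, G. Kasparov and J. Trout, \emph{A Bott periodicity theorem for infinite dimensional Euclidean space}, Adv. Math. \textbf{135} (1998), 1--40.

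\bibitem{Kui65} N. H. Kuiper, \emph{The homotopy type of the unitary group of Hilbert space}, Topology \textbf{3} (1965), 19--30.

\bibitem{Nis16} S. Nishikawa, \emph{On the lifting of the Dirac elements in the Higson-Kasparov theorem}, arXiv:1608.06375.

\bibitem{Tro03} J. Trout, \emph{A Thom isomorphism for infinite rank Euclidean bundles}, Homology Homotopy Appl. \textbf{5} (2003), 121--159.

\bibitem{Tu99} J.-L. Tu, \emph{La conjecture de Baum-Connes pour les feuilletages moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

\bibitem{Wul22} C. Wulff, \emph{Generalized asymptotic algebras and $E$-theory for non-separable $C^*$-algebras}, arXiv:2212.07216.

\end{thebibliography}

\end{document}
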